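\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\uq}{u_q(\mathfrak{sl}_2)}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Module categories over $\uq$]{Module categories over $\uq$\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of exact indecomposable module categories over $\Rep(\uq)$, due to Mombelli and, in corrected form for $q$ of odd order, to Nakamura, Shibata and Shimizu. A dimension count with two nilpotent operators replaces associated graded algebras, coideal subalgebras and cocycle deformations. The proof works for every root of unity of order greater than $2$ and determines all equivalences within the list.
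\end{abstract}

\maketitle

\section{Introduction}

Module categories play for a tensor category the role that modules play for a ring. Over a finite tensor category the well-behaved ones are the \emph{exact} module categories of Etingof and Ostrik \cite{EO}. When the tensor category is $\Rep(U)$, for a finite-dimensional Hopf algebra $U$, the indecomposable exact module categories are the categories of modules over right $U$-simple comodule algebras \cite{AM}. For a given $U$, the problem is to find these algebras.

\medbreak

The case of $\uq$ was treated by Mombelli \cite{M1}. His method, developed further in \cite{M2}, has four steps. One passes from a comodule algebra to its associated graded algebra and shows that simplicity is preserved. One decomposes the graded algebra as a smash product of a group algebra and a homogeneous coideal subalgebra of a Nichols algebra. One proves that these coideal subalgebras are generated in degree one. Finally one computes the liftings.

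Nakamura, Shibata and Shimizu \cite{NSS} reworked the classification for $q$ of odd order, and theirs is the closest earlier work. They follow the same plan over $\gr\uq$, taking the coideal subalgebras from Shimizu and Sugitani \cite{SS}. In a fifth step they transport the answer to $\uq$ by a Hopf $2$-cocycle. This step relies on arguments from \cite{SS} about minimal polynomials, and it shows that one of the relations in \cite{M1} must be replaced by a Dickson polynomial. Related algebras at even roots of unity appear in \cite{Moore}.

\medbreak

We work directly with a right simple comodule algebra $A$ over $\uq$. It determines a group $F$ of group-like elements and a space $W$ of skew-primitive elements, with $\dim W\le 2$. The main point is the inequality
\[
\dim A\le N^{\dim W}\,|F|,
\]
where $N$ is the order of $q^2$. It holds because $A$ carries two $q^2$-commuting operators with vanishing $N$-th powers, and when $\dim W<2$ one of them has kernel of dimension $|F|$. On the other hand, the elements of $A$ that correspond to $F$ and $W$ generate a subalgebra of dimension exactly $N^{\dim W}|F|$, and so they generate $A$.

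This inequality replaces the first three steps above. The fourth shrinks to two short lemmas. The fifth is not needed, since the Dickson relation follows from a three-term recursion. Apart from textbook algebra, we use only the general dictionary of \cite{AM}, which is also the starting point of \cite{M1} and \cite{NSS}. The parity of the order of $q$ plays no role, and the same proof covers $\gr\uq$ and the book Hopf algebras.

\medbreak

Section \ref{s:prelim} fixes the Hopf algebras and proves a binomial formula. Section \ref{s:modcat} states what we need from \cite{AM} and decides when two comodule algebras give the same module category. The inequality is proved in Section \ref{s:comod}. The classification is Theorem \ref{main}, and Corollary \ref{cor:uq} spells it out for $\uq$. The list printed in \cite{M1} needs some corrections, which are recorded in Remark \ref{rmk:compare}. Section \ref{s:comments} concerns twisted coideal subalgebras and the Taft algebras.

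\section{Preliminaries and notation}\label{s:prelim}

The ground field $\ku$ is algebraically closed of characteristic zero. We write ${}_A\Mo$ for the category of finite-dimensional left modules over an algebra $A$.

Let $U$ be a Hopf algebra. All comodules are left comodules, with coaction $\lambda(m)=m_{(-1)}\ot m_{(0)}$. For a comodule $M$ and a group-like element $f$ put
\[
M_f=\{m\in M:\lambda(m)=f\ot m\}.
\]
If $U$ is pointed, the socle of $M$ is $\soc M=\bigoplus_f M_f$, and it is nonzero when $M\neq 0$. A right ideal of a comodule algebra is \emph{costable} if it is a subcomodule. We call a comodule algebra $A$ \emph{right $U$-simple} if it is nonzero and finite-dimensional, and its only costable right ideals are $0$ and $A$.

\subsection{The Hopf algebras}

Fix an integer $n\ge 2$, an $n$-th root of unity $p\ne 1$, and $\tau\in\{0,1\}$. Let $N$ be the order of $p$. Throughout, $H$ is the algebra generated by $g,x,y$ with relations
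\begin{gather*}
g^n=1,\qquad xg=p\,gx,\qquad gy=p\,yg,\\
x^N=y^N=0,\qquad xy-p\,yx=\tau(1-g^2).
\end{gather*}
It is a pointed Hopf algebra with
\[
\Delta(g)=g\ot g,\qquad \Delta(x)=x\ot 1+g\ot x,\qquad \Delta(y)=y\ot 1+g\ot y .
\]
Its group of group-like elements is $G=\langle g\rangle$, of order $n$, and the monomials $y^jx^if$ with $0\le i,j<N$ and $f\in G$ form a basis \cite{AS}.

Let $q$ be a root of unity of order $n>2$. For $p=q^2$ and $\tau=1$ we have $H=\uq$. In terms of the usual generators,
\[
g=\mathsf K^{-1},\qquad x=(q-q^{-1})\mathsf K^{-1}\mathsf E,\qquad y=\mathsf F .
\]
For $p=q^2$ and $\tau=0$ we get $\gr\uq$, and for $p=q$ and $\tau=0$ the book Hopf algebra. Our $g$ is the element $g^{-1}$ of \cite{M1}.

The group $G$ acts on $V=\ku x\oplus\ku y$ by $f\cdot v=fvf^{-1}$. Thus $f\cdot x=\chi(f)x$ and $f\cdot y=\chi(f)^{-1}y$, where $\chi$ is the character with $\chi(g)=p^{-1}$. Note that $\chi^N=1$.

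\subsection{A binomial formula}

Put $(k)_p=1+p+\dots+p^{k-1}$, and let $\binom kj_p$ be the Gaussian binomial coefficient. Given $\gamma\in\ku$, define monic polynomials $P_k\in\ku[t]$ by
\[
P_0=1,\qquad P_1=t,\qquad P_{k+1}=tP_k-\gamma\,(k)_p\,P_{k-1},
\]
and set $D_\gamma=P_N$. In particular $D_0=t^N$. The following is the known Wick formula for $q$-Hermite polynomials; compare \cite{BKS}, \cite{C}.

\begin{lema}\label{wick}
If elements $S,T$ of an algebra satisfy $ST-p\,TS=\gamma$, then
\[
P_k(S+T)=\sum_{j=0}^k\binom kj_pT^jS^{k-j}\qquad (k\ge 0).
\]
In particular $D_\gamma(S+T)=S^N+T^N$.
\end{lema}

\begin{proof}
Call the sum $Z_k$, so that $Z_0=1$ and $Z_1=S+T$. By induction, $ST^j=p^jT^jS+\gamma(j)_pT^{j-1}$. Together with the identities
\[
\binom k{j-1}_p+p^j\binom kj_p=\binom{k+1}j_p,\qquad (j)_p\binom kj_p=(k)_p\binom{k-1}{j-1}_p,
\]
this gives $(S+T)Z_k=Z_{k+1}+\gamma(k)_pZ_{k-1}$, which is the recursion for $P_k$. The last claim holds because $\binom Nj_p=0$ for $0<j<N$.
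\end{proof}

Taking $S$ and $T$ to be scalars, we find
\begin{equation}\label{dickson}
D_\gamma(a+b)=a^N+b^N\qquad\text{whenever }a,b\in\ku,\quad(1-p)ab=\gamma .
\end{equation}
Every scalar is such a sum $a+b$, so \eqref{dickson} determines $D_\gamma$. It is the defining property of the Dickson polynomial
\[
D_\gamma(t)=\sum_{0\le k\le N/2}\frac N{N-k}\binom{N-k}k\Big(\frac\gamma{p-1}\Big)^kt^{N-2k},
\]
although we shall not need this expansion. For $v=\alpha x+\beta y\in V$ put
\[
\phi_v=D_{\tau\alpha\beta}.
\]
Then $\phi_x=\phi_y=t^N$. By the definition and \eqref{dickson},
\begin{equation}\label{scale}
\phi_{f\cdot v}=\phi_v,\qquad \phi_{cv}(ct)=c^N\phi_v(t)\qquad(f\in G,\ c\in\ku^\times).
\end{equation}

\section{Exact module categories over pointed Hopf algebras}\label{s:modcat}

In this section $U$ is a finite-dimensional Hopf algebra. If $A$ is a $U$-comodule algebra, $Z\in\Rep(U)$ and $M\in{}_A\Mo$, then $A$ acts on $Z\ot M$ through $\lambda$. This makes ${}_A\Mo$ a module category over $\Rep(U)$. We use the following general facts.

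\begin{teo}[Andruskiewitsch--Mombelli]\label{am}\leavevmode
\begin{enumerate}
\item If $A$ is right $U$-simple, then ${}_A\Mo$ is exact and indecomposable.
\item Every exact indecomposable module category over $\Rep(U)$ is equivalent to ${}_A\Mo$ for some right $U$-simple $A$.
\item For right $U$-simple $A$ and $B$, every equivalence of module categories ${}_B\Mo\to{}_A\Mo$ has the form $P\ot_B-$. Here $P$ is an invertible $(A,B)$-bimodule with a $U$-coaction such that $\lambda(aub)=\lambda(a)\lambda(u)\lambda(b)$ for $a\in A$, $u\in P$, $b\in B$.
\end{enumerate}
\end{teo}

Part (1) is \cite[Props. 1.18 and 1.20]{AM} and rests on \cite{Sk}. Part (2) is \cite[Thm. 3.3]{AM}, and part (3) is \cite[Prop. 1.24]{AM}.

\medbreak

For a group-like element $f$, let $B^f$ be the algebra $B$ with the coaction $b\mapsto fb_{(-1)}f^{-1}\ot b_{(0)}$. The next criterion is due to Garc\'\i a Iglesias and Mombelli \cite[Thm. 4.2]{GM} and, in this generality, to \cite{NSS}. We include a direct proof. Its first step is also used in \cite{N}.

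\begin{prop}\label{morita}
Let $U$ be pointed and let $A,B$ be right $U$-simple. Then ${}_A\Mo\simeq{}_B\Mo$ as module categories if and only if $A\simeq B^f$ as comodule algebras for some group-like element $f$.
\end{prop}

\begin{proof}
The identity functor, with the structure maps $z\ot m\mapsto fz\ot m$ on $Z\ot M$, is an equivalence of module categories ${}_B\Mo\to{}_{B^f}\Mo$.

Conversely, let $P$ be as in Theorem \ref{am} (3). By Morita theory, $P$ is a nonzero projective right $B$-module and $A=\End_B(P)$. Choose a group-like element $f$ and $0\ne m\in P_f$. Since $\lambda(mb)=fb_{(-1)}\ot mb_{(0)}$, the space $mB$ is a subcomodule and the right ideal $\{b:mb=0\}$ is costable. This ideal is therefore zero, and $mB\simeq B$ as right $B$-modules.

Consider the right ideal $I=\{a\in A:aP\subseteq mB\}$. It is nonzero, because the projective module $P$ has a nonzero map to $B\simeq mB$. It is costable, because for $a\in I$ and $u\in P$
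\[
a_{(-1)}\ot a_{(0)}u=(au_{(0)})_{(-1)}\,\mathcal S^{-1}(u_{(-1)})\ot(au_{(0)})_{(0)}\in U\ot mB,
\]
where $\mathcal S$ is the antipode. Hence $1\in I$, that is, $P=mB$. So the rule $am=m\theta(a)$ defines an algebra isomorphism $\theta:A\to B$. Applying $\lambda$ to this rule gives
\[
a_{(-1)}f\ot\theta(a_{(0)})=f\,\theta(a)_{(-1)}\ot\theta(a)_{(0)},
\]
which says that $\theta:A\to B^f$ is a comodule map.
\end{proof}

\section{Comodule algebras over $H$}\label{s:comod}

\subsection{Two nilpotent operators}

Let $M$ be an $H$-comodule. For $m\in M$ expand $\lambda(m)=\sum_{i,j,f}y^jx^if\ot m_{i,j,f}$, and define
\[
\pi_f(m)=m_{0,0,f},\qquad \partial_x(m)=\sum_{f\in G}m_{1,0,f},\qquad \partial_y(m)=\sum_{f\in G}m_{0,1,f}.
\]
On $H$ itself, $\partial_x$ and $\partial_y$ are versions of the familiar skew derivations of a Nichols algebra. Operators of this kind are used in \cite[\S3]{SS} to find generators of coideal subalgebras. We shall need no Leibniz rule for them.

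\begin{lema}\label{operators}
For every $H$-comodule $M$ the following hold.
\begin{enumerate}
\item The $\pi_f$ are the projections of a $G$-grading of $M$, for which $\partial_x$ and $\partial_y$ have degree $g^{-1}$.
\item $\partial_x^N=\partial_y^N=0$ and $\partial_x\partial_y=p\,\partial_y\partial_x$.
\item $\ker\partial_x\cap\ker\partial_y=\soc M$, and its part of degree $f$ is $M_f$.
\item If $m$ has degree $gf$ and $\partial_xm,\partial_ym\in\soc M$, then
\[
\lambda(m)=gf\ot m+xf\ot\partial_xm+yf\ot\partial_ym .
\]
\end{enumerate}
\end{lema}

\begin{proof}
The operators commute with comodule maps, and $\lambda$ embeds $M$ in $H\ot M$, a direct sum of copies of $H$. So it suffices to treat $M=H$. Expanding $\Delta(y)^j\Delta(x)^i\Delta(f)$, we see that $y^jx^if$ is homogeneous of degree $g^{i+j}f$ and that
\[
\partial_x(y^jx^if)=p^{-j}(i)_{p^{-1}}\,y^jx^{i-1}f,\qquad \partial_y(y^jx^if)=(j)_p\,y^{j-1}x^if .
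\]
The coefficients are nonzero for $0<i<N$ and for $0<j<N$, respectively. This gives (1)--(3). It also shows that an element $m$ as in (4) is a linear combination of $gf$, $xf$ and $yf$, and the formula holds for each of these.
\end{proof}

\subsection{The dimension bound}

We first describe the socle. This is standard; compare \cite[Prop. 4.4]{M1}.

\begin{lema}\label{socle}
A nonzero finite-dimensional $H$-comodule algebra $A$ is right $H$-simple if and only if every nonzero element of every $A_f$ is invertible. In that case $F=\{f\in G:A_f\neq0\}$ is a subgroup, and there are elements $e_f$, $f\in F$, with $A_f=\ku e_f$ and $e_fe_{f'}=e_{ff'}$.
\end{lema}

\begin{proof}
If $a\in A_f$, then $aA$ is a costable right ideal. Conversely, a nonzero costable right ideal contains a nonzero element of some $A_f$. This proves the first claim.

Let $A$ be right $H$-simple. The algebra $A_1$ of coinvariants is finite-dimensional and has no zero divisors, so $A_1=\ku$. The set $F$ is closed under products, so it is a subgroup. For $f\in F$, multiplication by a nonzero element of $A_{f^{-1}}$ embeds $A_f$ in $A_1$, so $\dim A_f=1$. Finally let $f$ generate $F$, choose $e\in A_f$ with $e^{|F|}=1$, and put $e_{f^k}=e^k$.
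\end{proof}

\begin{defi}
Let $A$ be an $H$-comodule algebra and $v\in V$. An element $w\in A$ is \emph{$v$-primitive} if $\lambda(w)=v\ot1+g\ot w$. We write $W=W(A)$ for the subspace of those $v\in V$ for which $A$ contains a $v$-primitive element.
\end{defi}

\begin{prop}\label{bound}
If $A$ is right $H$-simple, then $\dim A\le N^{\dim W}|F|$.
\end{prop}

\begin{proof}
Let $M$ be one of the spaces $A$, $\ker\partial_x$, $\ker\partial_y$. By Lemma \ref{operators} it is graded, it is stable under both operators, and it contains $\soc A$.

Suppose that $M\ne\soc A$, and take a homogeneous $m\in M$ outside $\soc A$. As long as one of $\partial_xm$, $\partial_ym$ lies outside $\soc A$, replace $m$ by it. This process stops, by Lemma \ref{operators} (2). Let $gf$ be the degree of the final $m$. Then $\partial_xm$ and $\partial_ym$ lie in $A_f$ and are not both zero. So $f\in F$, and $\partial_xm=\alpha e_f$, $\partial_ym=\beta e_f$ for some scalars $\alpha,\beta$. By Lemma \ref{operators} (4), the element $me_f^{-1}$ is $(\alpha x+\beta y)$-primitive. Thus
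\[
0\neq\alpha x+\beta y\in W,
\]
where $\alpha=0$ if $M=\ker\partial_x$, and $\beta=0$ if $M=\ker\partial_y$.

Now $\dim\soc A=|F|$, and an operator $\partial$ on a vector space $E$ with $\partial^N=0$ satisfies $\dim E\le N\dim\ker\partial$. There are three cases.
\begin{itemize}
\item If $W=0$, then $A=\soc A$ by the above.
\item If $\dim W=1$, then $y\notin W$ or $x\notin W$. Accordingly $\ker\partial_x=\soc A$ or $\ker\partial_y=\soc A$, and so $\dim A\le N|F|$.
\item If $\dim W=2$, we use that $\partial_y$ acts on $\ker\partial_x$ with kernel $\soc A$. Hence $\dim A\le N\dim\ker\partial_x\le N^2|F|$.\qedhere
\end{itemize}
\end{proof}

\subsection{Generators and relations}

The next two lemmas correspond to \cite[Lemma 5.5]{M1} and to the way relations are found in \cite[\S8]{M1}, by showing that an expression lies in the socle.

\begin{lema}\label{section}
Let $A$ be right $H$-simple. Then $W$ is $F$-stable, and there is a unique linear map $W\to A$, $v\mapsto w_v$, such that $w_v$ is $v$-primitive and $e_fw_ve_f^{-1}=w_{f\cdot v}$ for all $v\in W$, $f\in F$.
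\end{lema}

\begin{proof}
Let $E\subseteq A$ be the space of elements that are $v$-primitive for some $v$. Sending such an element to $v$ is a linear surjection $E\to W$ with kernel $A_g$. If $w$ is $v$-primitive, then $e_fwe_f^{-1}$ is $(f\cdot v)$-primitive. So $E\to W$ is a map of $F$-modules, and it splits by Maschke's theorem.

Two splittings differ by an $F$-module map $W\to A_g$. If $A_g\ne0$, then $g\in F$ acts trivially on $A_g=\ku e_g$, while its eigenvalues on $V$ are $p^{\pm1}\ne1$. So this map is zero.
\end{proof}

\begin{lema}\label{relations}
Let $A$ be any $H$-comodule algebra, possibly of infinite dimension.
\begin{enumerate}
\item If $w\in A$ is $v$-primitive, then $\phi_v(w)\in A_{g^N}$.
\item If $X\in A$ is $x$-primitive and $Y\in A$ is $y$-primitive, then $XY-p\,YX-\tau\in A_{g^2}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Write $v=\alpha x+\beta y$ and $\gamma=\tau\alpha\beta$. Given $t\in\ku$, choose $a,b\in\ku$ with $a+b=t$ and $(1-p)ab=\gamma$. The elements $S=\alpha x+ag$ and $T=\beta y+bg$ of $H$ satisfy
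\[
ST-p\,TS=\gamma(1-g^2)+(1-p)ab\,g^2=\gamma .
\]
The case $\gamma=0$ of Lemma \ref{wick} gives $S^N=a^Ng^N$ and $T^N=b^Ng^N$. The general case and \eqref{dickson} then give
\[
\phi_v(v+tg)=S^N+T^N=\phi_v(t)\,g^N .
\]
This holds for all $t\in\ku$, so it is an identity in the polynomial ring $H[t]$. Apply the algebra map $H[t]\to H\ot A$ with $h\mapsto h\ot1$ and $t\mapsto1\ot w$. The result is $\lambda(\phi_v(w))=g^N\ot\phi_v(w)$.

(2) The mixed terms cancel because $xg=p\,gx$ and $gy=p\,yg$. Hence
\[
\lambda(XY-p\,YX)=\tau(1-g^2)\ot1+g^2\ot(XY-p\,YX).\qedhere
\]
\end{proof}

Pairs like $S,T$ occur in \cite{SS} as generators of a coideal subalgebra. For $q$ of odd order, the minimal polynomial of $v+tg$ is also determined there.

\section{Classification results}\label{s:class}

\subsection{Module categories over $\Rep(H)$}

We define three families of comodule algebras. Let $F\subseteq G$ be a subgroup and let $\xi,\zeta,\eta\in\ku$. We put $e_f=0$ for $f\notin F$, and accordingly we always require
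\begin{equation}\label{convention}
\xi=\zeta=0\ \text{ if }g^N\notin F,\qquad\qquad\eta=0\ \text{ if }g^2\notin F .
\end{equation}

\begin{itemize}
\item[(a)] The group algebra $\ku F$, with basis $\{e_f\}_{f\in F}$ and $\lambda(e_f)=f\ot e_f$.
\smallbreak
\item[(b)] Let $0\ne v\in V$ span an $F$-stable line, say $f\cdot v=\chi_v(f)v$ for $f\in F$. The algebra $\Ac(F,v,\xi)$ is generated by $\ku F$ and a $v$-primitive element $w$, with relations
\[
e_fw=\chi_v(f)\,we_f,\qquad\phi_v(w)=\xi\,e_{g^N}.
\]
\item[(c)] The algebra $\Bc(F,\xi,\zeta,\eta)$ is generated by $\ku F$, an $x$-primitive element $X$ and a $y$-primitive element $Y$, with relations
\begin{gather*}
e_fX=\chi(f)\,Xe_f,\qquad e_fY=\chi(f)^{-1}\,Ye_f,\\
XY-p\,YX=\tau+\eta\,e_{g^2},\qquad X^N=\xi\,e_{g^N},\qquad Y^N=\zeta\,e_{g^N}.
\end{gather*}
\end{itemize}
For $H=\uq$, the algebras in (c) with $F=G$ are the Galois objects studied in \cite{Sc}.

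\begin{lema}\label{existence}
The algebras in {\rm(a)}, {\rm(b)}, {\rm(c)} are right $H$-simple comodule algebras, of dimensions $|F|$, $N|F|$, $N^2|F|$ respectively. Each has socle $\ku F$.
\end{lema}

\begin{proof}
Case (a) is clear. In (b) and (c) the coaction is well defined before the relations are imposed. Each relation has the form $r=0$ with $\lambda(r)=f\ot r$ for some $f\in G$. This is immediate for the commutation relations with $\ku F$, and it is Lemma \ref{relations} for the others. So the coaction passes to the quotient. By Lemma \ref{socle}, it remains to compute dimensions and socles.

\smallbreak

(c) Omit the last two relations. By the diamond lemma \cite{B}, the resulting algebra $\widetilde\Bc$ has basis $Y^jX^ie_f$ with $i,j\ge0$ and $f\in F$. Indeed, the overlaps $e_fe_{f'}X$ and $e_fe_{f'}Y$ resolve because $\chi$ is a character, and $e_fXY$ resolves because $\ku F$ is commutative. By induction on $j$, in $\widetilde\Bc$ we have
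\begin{align*}
XY^j-p^jY^jX&=(j)_p\,Y^{j-1}(\tau+p^{j-1}\eta\,e_{g^2}),\\
X^jY-p^jYX^j&=(j)_p\,(\tau+p^{j-1}\eta\,e_{g^2})X^{j-1}.
\end{align*}
Since $(N)_p=0$ and $\chi^N=1$, the elements $c_1=X^N-\xi e_{g^N}$ and $c_2=Y^N-\zeta e_{g^N}$ are central. Comparing leading terms shows that the $Y^jX^ie_f$ with $i,j<N$ form a basis of $\widetilde\Bc$ over the polynomial ring $\ku[c_1,c_2]$. Hence they form a basis of $\Bc=\widetilde\Bc/(c_1,c_2)$.

The injective linear map
\begin{equation}\label{iota}
\iota:\Bc\to H,\qquad Y^jX^ie_f\mapsto y^jx^if,
\end{equation}
is a comodule map, because $\lambda(Y)^j\lambda(X)^i\lambda(e_f)$ and $\Delta(y)^j\Delta(x)^i\Delta(f)$ expand in the same way, with no reordering in the second tensor factor. As $\soc H=\ku G$, we get $\soc\Bc=\ku F$.

\smallbreak

(b) Write $v=\alpha x+\beta y$. Choose $\xi_1,\xi_2$ with $\alpha^N\xi_1+\beta^N\xi_2=\xi$, both zero if $\xi=0$. Apply Lemma \ref{wick} with $S=\alpha X$, $T=\beta Y$ and $\gamma=\tau\alpha\beta$. It shows that there is a map of comodule algebras
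\[
\Ac(F,v,\xi)\to\Bc(F,\xi_1,\xi_2,0),\qquad e_f\mapsto e_f,\quad w\mapsto\alpha X+\beta Y .
\]
The domain is spanned by the $P_k(w)e_f$ with $0\le k<N$ and $f\in F$. Their images $\sum_j\binom kj_p\alpha^{k-j}\beta^j\,Y^jX^{k-j}e_f$ are nonzero and involve disjoint sets of basis vectors. So the map is injective, the dimension is $N|F|$, and the socle is $\ku F$.
\end{proof}

\begin{teo}\label{main}
Up to equivalence, the exact indecomposable module categories over $\Rep(H)$ are precisely the categories ${}_L\Mo$ with $L$ in {\rm(a)}, {\rm(b)} or {\rm(c)}.

Two of these algebras give equivalent module categories if and only if they belong to the same family, have the same $F$, and their remaining parameters are related by
\begin{align*}
(v',\xi')&=(c\,f\cdot v,\ c^N\omega^N\xi)&&\text{in family {\rm(b)}},\\
(\xi',\zeta',\eta')&=(\omega^N\xi,\ \omega^N\zeta,\ \omega^2\eta)&&\text{in family {\rm(c)}},
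\end{align*}
for some $c\in\ku^\times$, $f\in G$ and $\omega\in\ku$ with $\omega^n=1$.
\end{teo}

\begin{proof}
Let $A$ be right $H$-simple, and take $e_f$ and $w_v$ from Lemmas \ref{socle} and \ref{section}. If $W$ is a line $\ku v$, put $w=w_v$. If $W=V$, put $X=w_x$ and $Y=w_y$. By Lemmas \ref{section} and \ref{relations}, these elements satisfy the relations in (b) or (c) for suitable parameters.

So in every case there is a map of comodule algebras $L\to A$, where $L$ is in (a), (b) or (c) according as $\dim W$ is $0$, $1$ or $2$. It is injective because $L$ is right $H$-simple. It is surjective because
\[
\dim A\le N^{\dim W}|F|=\dim L
\]
by Proposition \ref{bound}. With Theorem \ref{am} and Lemma \ref{existence}, this proves the first statement.

\medbreak

By Proposition \ref{morita}, it remains to find the conjugates of the listed algebras and the isomorphisms between them. A $v$-primitive element of $L$ is $(f\cdot v)$-primitive in $L^f$. Hence
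\[
(\ku F)^f=\ku F,\qquad \Ac(F,v,\xi)^f=\Ac(F,f\cdot v,\xi),\qquad \Bc(F,\xi,\zeta,\eta)^f\simeq\Bc(F,\xi,\zeta,\eta).
\]
The second equality uses \eqref{scale}. The last isomorphism holds because $\chi(f)^{-1}X$ and $\chi(f)Y$ satisfy the same relations as $X$ and $Y$.

We have just seen that $\dim A=N^{\dim W}|F|$ for every right $H$-simple $A$. Therefore $W(L)$ is $0$, $\ku v$, $V$ in the three families, and the generators $w,X,Y$ are the elements $w_v,w_x,w_y$ of Lemma \ref{section}.

An isomorphism $L\to L'$ of comodule algebras forces the groups $F$ and the spaces $W$ to agree. It multiplies the $e_f$ by a character of $F$, so $e_{g^k}\mapsto\omega^ke_{g^k}$ for some $\omega$ with $\omega^n=1$. By the uniqueness in Lemma \ref{section}, it sends each $w_v$ to the element $w_v$ of $L'$. In family (b) this means that $v'=cv$ and $w\mapsto c^{-1}w'$ for some $c\in\ku^\times$. In family (c) it means that $X\mapsto X'$ and $Y\mapsto Y'$. By \eqref{scale}, these assignments respect the relations exactly when $\xi'=c^N\omega^N\xi$, respectively $(\xi',\zeta',\eta')=(\omega^N\xi,\omega^N\zeta,\omega^2\eta)$. In that case they do define isomorphisms.
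\end{proof}

\subsection{Module categories over $\Rep(\uq)$}

Let $q$ have order $n>2$, and take $p=q^2$ and $\tau=1$. Then $N=n$ for odd $n$ and $N=n/2$ for even $n$. For $d\mid n$, let $C_d\subseteq G$ be the subgroup of order $d$. For the purposes of \eqref{convention}, note that $g^N\in C_d$ if and only if $n$ is odd or $d$ is even, and that $g^2\in C_d$ if and only if $n/d\le2$.

\begin{cor}\label{cor:uq}
Up to equivalence, the exact indecomposable module categories over $\Rep(\uq)$ are the categories of finite-dimensional modules over the following algebras, with $d\mid n$ and parameters subject to \eqref{convention}:
\begin{gather*}
\ku C_d,\qquad\Ac(C_d,x,\xi),\qquad\Ac(C_d,y,\xi),\qquad\Bc(C_d,\xi,\zeta,\eta),\\
\Ac(C_d,\mu x+y,\xi)\quad\text{with }\mu\in\ku^\times\text{ and }d\in\{1,2,4\}.
\end{gather*}
The equivalences among them are generated by $\xi\mapsto q^N\xi$ and by $\mu\mapsto q^4\mu$ for the algebras $\Ac$, and by $(\xi,\zeta,\eta)\mapsto(q^N\xi,q^N\zeta,q^2\eta)$ for the algebras $\Bc$.
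\end{cor}

\begin{proof}
In Theorem \ref{main} rescale $v$ to be $x$, $y$ or $\mu x+y$ with $\mu\neq0$. The last of these spans a $C_d$-stable line if and only if $\chi^2$ is trivial on $C_d$. This means $q^{4n/d}=1$, that is, $d\mid4$. If $v$ and $c\,f\cdot v$ are both normalized in this way, then $c=\chi(f)^{\pm1}$, so $c^N=1$, and $\mu$ is multiplied by $\chi(f)^2$. Finally, $\chi(f)^2$ runs over the powers of $q^4$, and $\omega$ runs over the powers of $q$.
\end{proof}

\begin{rmk}\label{rmk:compare}
These are the eight families of \cite[\S8.4]{M1}. Besides $\ku C_d$, the families $\Ac_0$ and $\Ac_1$ there correspond to $v=x$ and $v=y$. The families $\Ac,\Ac',\Ac''$ correspond to $v=\mu x+y$ with $d=1,2,4$. The families $\Bc$ and $\mathcal C$ correspond to (c) with $\eta=0$ and $\eta\ne0$. The statement in the arXiv version of \cite{M1} has to be corrected in four respects. For odd $n$ the corrected classification is due to \cite{NSS}.
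\begin{enumerate}
\item The list is stated over $\gr\uq$, whose representation category is Morita equivalent to $\Rep(\uq)$ but not tensor equivalent to it. Its relation $w^n=\xi$ for $v=\mu x+y$ belongs to $\tau=0$, whereas its relation between the two skew-primitive generators belongs to $\tau=1$. Theorem \ref{main} covers both Hopf algebras.
\item The commutation scalars printed as $q^m$, where $m=n/d$, must be $q^{\pm2m}$ for the coaction to be multiplicative.
\item For even $n$ the nilpotency order of $x$ and $y$ must be $N$ rather than $n$, since $\Delta(x)^n$ contains the term $2x^Ng^N\ot x^N$. The power relations in the comodule algebras change accordingly.
\item The members of the list are not pairwise inequivalent. The repetitions are those given in Corollary \ref{cor:uq}.
\end{enumerate}
\end{rmk}

\section{Further comments}\label{s:comments}

1. In \cite[\S8.4]{M1} the algebras over $\gr\uq$ are also described as twists ${}_\sigma K$. Here $\sigma$ is an invertible $2$-cocycle on $H$, and $K$ is a left coideal subalgebra that is closed under the product $a\cdot b=a_{(1)}b_{(1)}\,\sigma(a_{(2)},b_{(2)})$ and is equipped with that product.

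For $\tau=0$ this description follows from the proof of Lemma \ref{existence}. That proof embeds each listed algebra $L$ in some $\Bc=\Bc(G,\xi,\zeta,\eta)$, and for this $\Bc$ the map \eqref{iota} is bijective. The comodule map $\iota^{-1}:H\to\Bc$ sends $1$ to $1$ and group-like elements to units, so it is convolution invertible \cite[Lemma 5.2.10]{Mo}. Such a map identifies the product of $\Bc$ with the product of $H$ twisted by an invertible $2$-cocycle $\sigma$ \cite[\S7.2]{Mo}. When $\tau=0$, Lemma \ref{wick} shows that $\iota(L)$ is the subalgebra $K$ generated by $F$ and $W$. Hence $L\simeq{}_\sigma K$.

\medbreak

2. The same description is asserted for $\uq$ itself in \cite[\S9]{M1}, but there it can fail. Take $n=9$ and $F=C_3$, and suppose that ${}_\sigma K$ gives the same module category as $\Bc(F,0,0,0)$. The algebra ${}_\sigma K$ is right $H$-simple by Lemma \ref{socle}. By Proposition \ref{morita}, it has $K\cap G=F$ and $W=V$. Applying $\mathrm{id}\ot\varepsilon$ shows that a $v$-primitive element of $H$ lies in $v+\ku g$. So $K$ contains elements $x+ag$ and $y+bg$. Since $\chi$ is nontrivial on $F$, conjugating by $F$ and subtracting gives $x,y\in K$. Then $g^2=1-xy+p\,yx\in K$, although $g^2\notin F$.

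\medbreak

3. If $N=n$, the Hopf subalgebra of $H$ generated by $g$ and $x$ is a Taft algebra. Its comodule algebras are the $H$-comodule algebras whose coaction takes values in it. By the proof of Theorem \ref{main}, the right simple ones are $\ku F$ and $\Ac(F,x,\xi)$, and they give pairwise inequivalent module categories. This recovers the classification in \cite[Thm. 4.10]{EO}.

\end{document}
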